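\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\wtSU}{\widetilde{\mathrm{SU}}}
\newcommand{\wtU}{\widetilde{\mathrm{U}}}
\newcommand{\wtS}{\widetilde{S}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uni}{\mathfrak{u}}
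\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Low-dimensional isometric $\wtU(p,q)$-actions]{On low-dimensional isometric $\wtU(p,q)$-actions: a proof by moving frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57S20, 53C50, 53C24}
\keywords{Isometric actions, pseudo-unitary groups, Borel density, moving frames}

\begin{abstract}
\'Olafsson and Quiroga-Barranco classified the complete analytic pseudo-Riemannian manifolds of finite volume and dimension at most $n(n+2)$, $n=p+q$, on which $\wtU(p,q)$ acts isometrically with a dense $\wtSU(p,q)$-orbit and a non-trivial action of the connected center. We give a short proof that does not use Gromov's theory of rigid structures and needs only smoothness. Poincar\'e recurrence shows that either the universal cover splits, or a natural frame on a circle bundle has constant structure functions. One instance of the Jacobi identity then identifies the model. We also exclude a configuration of type $G_2$ that arises for $n=3$.
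\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected non-compact simple Lie group. If $G$ is contained in a semisimple group $S$ with a lattice $\Gamma$, then it acts on $S/\Gamma$ preserving a finite volume and the metric given by the Killing form. Zimmer's program \cite{ZProgram} asks to what extent volume preserving $G$-actions come from algebraic constructions of this kind.

For isometric actions in low dimensions there are explicit answers. \'Olafsson and Quiroga-Barranco obtained them for $\mathrm{SO}_0(p,q)$ in \cite{OQ-SO} and for $\U(p,q)$ in \cite{OQ-U}; see \cite{QSurvey,Sedano} for other groups and a survey. These works use the theory of Gromov \cite{Gromov} to produce many Killing fields that centralize the action, and then determine the Lie algebra of such fields case by case.

The purpose of this work is to prove the main results of \cite{OQ-U} without constructing the centralizer. We write down a frame on a circle bundle over the manifold and compute its brackets.

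Tildes denote universal covers, so that $\wtU(p,q)=\wtSU(p,q)\times\R$, where $\R$ is the connected center. Put $n=p+q$. For $\sigma=\pm1$, let $\fs$ be the special unitary Lie algebra of the Hermitian form $\diag(I_{p,q},\sigma)$. The corresponding simply connected group $\wtS$ is $\wtSU(p+1,q)$ or $\wtSU(p,q+1)$. The upper left block $\su(p,q)\subset\fs$ commutes with
\[
    T_0=\tfrac{i}{n+1}\diag(1,\dots,1,-n),
\]
and we put $K=\exp(\R T_0)\subset\wtS$. This is a closed subgroup isomorphic to $\R$ (Lemma~\ref{lem:model}).

The following are Theorems~1.1--1.5 of \cite{OQ-U}, with analyticity removed from the hypotheses. The first one lists the possible universal covers.

\begin{theorem}[Diffeomorphism type]\label{thm:diff}
Let $p,q\geq1$, $n=p+q\geq3$ and $(p,q)\neq(2,2)$. Let $\wtU(p,q)$ act smoothly and isometrically on a connected complete pseudo-Riemannian manifold $(M,h)$ of finite volume, with $\dim M\leq n(n+2)$. Assume that $\wtSU(p,q)$ has a dense orbit and that the connected center acts non-trivially. Then there is a diffeomorphism $\varphi:N\to\wtM$, where $N$ is one of the following.
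\begin{enumerate}
    \item $N=\wtSU(p,q)\times N_1$, with $N_1$ simply connected.
    \item $N=\wtS$.
    \item $N=K\backslash\wtS\times\R$.
\end{enumerate}
\end{theorem}

The same map $\varphi$ describes the geometry.

\begin{theorem}[Metric type]\label{thm:metric}
In Theorem~\ref{thm:diff}, there is a $\wtU(p,q)$-invariant pseudo-Riemannian metric $\overline h$ on $M$ whose pullback to $N$ is, in the respective cases,
\begin{enumerate}
    \item the product of a bi-invariant metric on $\wtSU(p,q)$ and a metric on $N_1$;
    \item a bi-invariant metric on $\wtS$;
    \item the product metric induced by bi-invariant metrics on $\wtS$ and $\R$.
\end{enumerate}
\end{theorem}

It also describes the action. By a \emph{symmetric pair embedding} we mean a homomorphism $\wtU(p,q)\to\wtS$ whose differential is the block inclusion on $\su(p,q)$ and maps the center of $\uni(p,q)$ onto $\R T_0$. It is unique up to the parametrization of the center, which the hypotheses leave free.

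\begin{theorem}[Action type]\label{thm:action}
In Theorem~\ref{thm:diff}, the map $\varphi$ identifies the lifted $\wtU(p,q)$-action on $\wtM$ with, in the respective cases,
\begin{enumerate}
    \item the product of left translations on $\wtSU(p,q)$ and an $\R$-action on $N_1$;
    \item left translations on $\wtS$ through a symmetric pair embedding;
    \item the product of the isometric $\wtSU(p,q)$-action on $K\backslash\wtS$ by left translations and the translation action of the connected center on $\R$.
\end{enumerate}
\end{theorem}

There are two consequences. Recall that $M$ is weakly irreducible when its holonomy group preserves no non-zero proper non-degenerate subspace.

\begin{theorem}[Weakly irreducible case]\label{thm:irred}
If the manifold $(M,h)$ of Theorem~\ref{thm:diff} is weakly irreducible, then case (2) holds in the three theorems above.
\end{theorem}

\begin{theorem}[Fundamental group]\label{thm:pi1}
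In Theorem~\ref{thm:metric}, $\pi_1(M)$ embeds as a discrete subgroup of $\Iso(N)$. In case (2), a finite index subgroup of $\pi_1(M)$ embeds as a discrete subgroup of $C\times\wtS$, where $C$ is the centralizer of $\wtSU(p,q)$ in $\wtS$.
\end{theorem}

Let us comment on the proof and its sources. The tool used at every step is the Borel density theorem, in the form that follows from Poincar\'e recurrence (see \cite{Furstenberg} and \cite[\S4.6]{Morris}). The beginning of the argument is known, although we include proofs. Lemma~\ref{lem:embedding} is a form of Zimmer's embedding theorem \cite{ZLorentz}. The metric on the orbits, the curvature of their normal bundle and the splitting when it vanishes are studied in \cite{Gromov,Szaro,Zeghib,QCh}. Lemma~\ref{lem:small} and the final rescaling of the metric have counterparts in \cite{OQ-U}. The idea of restricting torsion and curvature by dynamical invariance is familiar from connection preserving actions of lattices \cite{ZConn,Feres}.

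We depart from \cite{OQ-U} in observing that the curvature of the normal bundle is itself, up to a constant, a representation of $\su(p,q)$. This representation is therefore smooth and defined at every point, and its adapted frames form the circle bundle. As a result we need no jets, no extension of local Killing fields, no open-dense or centralizer theorem, and no classification of symmetric pairs. Completeness is used only in Lemma~\ref{lem:complete}, which is obvious for compact $M$. So the theorems also hold with ``compact'' in place of ``complete''.

The case $n=3$ requires an additional step. The real module $\C^{2,1}$ occurs in its own exterior square, and $\g_{2(2)}=\su(2,1)\oplus\C^{2,1}$. This possibility is not considered in the proof of Proposition~4.4 in the arXiv version of \cite{OQ-U}. The product of a lattice quotient of $G_{2(2)}$ with a circle satisfies all the hypotheses except the existence of a dense orbit. We exclude this model in Lemma~\ref{lem:G2} by means of Kazhdan's property (T).

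Section~\ref{sec:general} contains two lemmas valid for every non-compact simple group. Section~\ref{sec:normal} constructs the representation on the normal bundle, and Section~\ref{sec:frame} constructs the frame and computes its brackets. The theorems are deduced in Section~\ref{sec:proofs}. The linear algebra is collected in the Appendix.

\section{Equivariant maps of volume preserving actions}\label{sec:general}
In this section $G$ is a connected non-compact simple Lie group with Lie algebra $\g$. It acts smoothly on a connected manifold $Q$, preserving a finite measure of full support. Modules are real and finite dimensional unless stated otherwise.

\begin{lemma}\label{lem:Borel}
Let $W$ be a $G$-module.
\begin{enumerate}
    \item If $(W_x)_{x\in Q}$ is a Borel family of subspaces of $W$ with $W_{gx}=gW_x$, then $W_x$ is a submodule for almost every $x$.
    \item Every continuous equivariant map $F:Q\to W$ takes values in the space $W^G$ of fixed vectors. In particular, $F$ is constant if there is a dense orbit.
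\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be a finite invariant measure on the projective space of a $G$-module $W'$. A restricted root vector $X\in\g$ acts nilpotently on $W'$. So for $w\neq0$ the points $[\exp(kX)w]$ converge, as $k\to\infty$, to $[X^jw]$, where $j$ is maximal with $X^jw\neq0$. By Poincar\'e recurrence $\nu$-almost every $[w]$ equals this limit, and then $Xw=0$. Finitely many such $X$ generate $\g$, so $\nu$ is concentrated on the lines spanned by fixed vectors. Apply this to the images of the measure of $Q$ under the maps
\[
    x\mapsto\wedge^{\dim W_x}W_x\in\PP(\wedge W),\qquad x\mapsto[F(x):1]\in\PP(W\oplus\R).
\]
In (2), continuity extends the conclusion from almost every point to every point.
\end{proof}

\begin{lemma}\label{lem:embedding}
Suppose that the action lifts to a vector bundle $\EE\to Q$, preserving a non-degenerate fiber metric and a continuous section $\zeta$. Let $A_x:\g\to\so(\EE_x)$ be linear maps, continuous in $x$, with $A_{gx}(\Ad(g)Y)=gA_x(Y)g^{-1}$. Then for almost every $x$ there is a representation $\rho_x:\g\to\so(\EE_x)$ such that
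\[
    \rho_x(X)\zeta_x=0,\qquad[\rho_x(X),A_x(Y)]=A_x([X,Y])\qquad(X,Y\in\g).
\]
\end{lemma}
\begin{proof}
Let $E$ be a model fiber and $W=\Hom(\g,\so(E))\oplus E$. The natural action of $\mathrm O(E)$ on $W$ commutes with the $G$-action $g(A,z)=(A\circ\Ad(g)^{-1},z)$. The expressions of $(A_x,\zeta_x)$ in all isometric frames $E\to\EE_x$ form an $\mathrm O(E)$-orbit $\Sigma_x\subset W$, and $\Sigma_{gx}=g\Sigma_x$. Let $I_x^d$ be the space of polynomials on $W$ of degree at most $d$ that vanish on $\Sigma_x$. Locally we can choose $w_x\in\Sigma_x$ continuously, and $I_x^d$ is the kernel of the linear map that sends $F$ to the function $k\mapsto F(kw_x)$ on $\mathrm O(E)$. So the family $I_x^d$ is Borel. By Lemma~\ref{lem:Borel}(1), for almost every $x$ all the spaces $I_x^d$ are $G$-invariant.

Fix such an $x$ and $w\in\Sigma_x$. Every polynomial that vanishes on $\Sigma_x$ vanishes on $Gw$, so $Gw$ lies in the Zariski closure of the complex orbit $\mathrm O(E_\C)w$. An orbit of a complex algebraic group is smooth and open in its closure \cite[I.1.8]{Borel}. Hence, for $X\in\g$ and small $t$, the point $\exp(tX)w$ lies in this orbit. Differentiating and taking real parts, we get $Xw\in\so(E)w$. Thus the subalgebra of $\g\oplus\so(E)$ that annihilates $w$ projects onto $\g$. By Levi's theorem it contains the graph of a homomorphism $\g\to\so(E)$, and this gives $\rho_x$.
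\end{proof}

\section{The normal bundle of isometric $\wtU(p,q)$-actions}\label{sec:normal}
From now on the hypotheses of Theorem~\ref{thm:diff} are in force. We write $G=\wtSU(p,q)$ and $\g=\su(p,q)$, with Killing form $B$, and we fix a generator $Z$ of the center of $\uni(p,q)$. For $X\in\uni(p,q)$, let $X^*$ be the Killing field on $M$ with flow $\exp(tX)$. We write $V$ for $\C^{p,q}$ regarded as a real $\g$-module, and $\langle\cdot,\cdot\rangle$ for its Hermitian form, linear in the first variable.

\begin{lemma}\label{lem:orbits}
There is a constant $c\neq0$ such that $h(X^*,Y^*)=cB(X,Y)$ for all $X,Y\in\g$. Moreover, $h(X^*,Z^*)=0$ and $h(Z^*,Z^*)$ is constant.
\end{lemma}
\begin{proof}
The three expressions define equivariant maps from $M$ to $S^2\g^*$, $\g^*$ and $\R$. Since $\g_\C$ is simple, Lemma~\ref{lem:Borel}(2) gives everything except $c\neq0$.

We have $\dim M>0$ because $Z^*\neq0$, so the points not fixed by $G$ form a non-empty open set. By Lemma~\ref{lem:Borel}(1), at one of them the isotropy algebra is an ideal, and so it is zero. If $c=0$, the tangent space to that orbit is totally isotropic of dimension $n^2-1$. This is impossible, since $2(n^2-1)>n(n+2)$ for $n\geq3$.
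\end{proof}

Thus the fields $X^*$, $X\in\g$, trivialize a non-degenerate subbundle $T\OO$. Its orthogonal complement $T\OO^\perp$ has rank at most $2n+1$ and contains $Z^*$. Put $\eta_X=h(X^*,\cdot)$ and define $A_x:\g\to\so(T_x\OO^\perp)$ by
\[
    h(A_x(X)v,w)=d\eta_X(v,w)\qquad(v,w\in T_x\OO^\perp).
\]
The tensor $A$ is $\wtU(p,q)$-equivariant, and it measures the non-integrability of $T\OO^\perp$.

\begin{proposition}\label{prop:rep}
Suppose that $A$ does not vanish identically. Then $h(Z^*,Z^*)\neq0$, so that there is an invariant orthogonal decomposition
\[
    TM=T\OO\oplus\YY\oplus\R Z^*.
\]
There is a constant $a\neq0$ such that, for every $x\in M$, the map $a^{-1}A_x$ is a representation of $\g$ that annihilates $Z_x^*$ and makes $\YY_x$ isomorphic to $V$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:embedding} to $T\OO^\perp$, $Z^*$ and $A$. Let $D$ be the set of points where its conclusion holds and $Z_x^*\neq0$. A non-zero Killing field cannot vanish on a non-empty open set, so $D$ is dense.

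Let $x\in D$. If $A_x\neq0$, then $\rho_x\neq0$, and by Lemma~\ref{lem:small} the module $T_x\OO^\perp$ is the orthogonal sum of $\R Z_x^*$ and a copy of $V$. Both $A_x$ and $\rho_x$ are module maps from $\g$ to $\so(T_x\OO^\perp)\simeq\wedge^2(V\oplus\R)$, so $A_x=a(x)\rho_x$ for some $a(x)\in\R$, by Lemma~\ref{lem:invariants}(3). If $A_x=0$, put $a(x)=0$. In both cases
\begin{equation}\label{eq:trace}
    \tr\bigl(A_x(X_1)[A_x(X_2),A_x(X_3)]\bigr)=a(x)^3\tr_V\bigl(X_1[X_2,X_3]\bigr).
\end{equation}
The left side defines a continuous equivariant map from $M$ to the trilinear forms on $\g$, which is constant by Lemma~\ref{lem:Borel}(2). So $a(x)$ equals a constant $a$ on $D$, and $a\neq0$ because $D$ is dense. The orthogonal sum above now shows that $h(Z^*,Z^*)\neq0$.

By continuity, the identities $[A_x(X),A_x(Y)]=aA_x([X,Y])$, $A_x(X)Z_x^*=0$ and \eqref{eq:trace} hold on all of $M$. So Lemma~\ref{lem:small} applies to $a^{-1}A_x$ at every point.
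\end{proof}

\section{The adapted frames of isometric $\wtU(p,q)$-actions}\label{sec:frame}
In this section we assume that $A$ does not vanish identically. The spaces $\Hom_\g(V,\YY_x)$ are complex lines, by Lemma~\ref{lem:invariants}. They are the kernels of a smooth bundle map, so they form a smooth line bundle. For each non-zero element $u$ of this bundle, $u^*h$ is a non-zero multiple of $\re\langle\cdot,\cdot\rangle$. Hence
\[
    P=\{u\in\Hom_\g(V,\YY_x):x\in M,\ u^*h=\pm\re\langle\cdot,\cdot\rangle\}
\]
is a principal circle bundle $\pi:P\to M$. It is connected, so the sign is constant.

Let $H=G\times\R\times\U(1)$, with Lie algebra $\h=\g\oplus\R Z\oplus\R T$. It acts on $M$, with $\U(1)$ acting trivially. It acts on $V$, with $\R$ acting trivially and $Tv=iv$. By the equivariance of $A$, it acts on $P$ by
\[
    k\cdot u=dk\circ u\circ k^{-1}.
\]
This action preserves the finite measure given by the volume of $M$ and the Haar measure of the fibers. So Lemma~\ref{lem:Borel} applies to $P$.

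Let $\nabla$ be the Levi-Civita connection and $\nabla^\YY$ its orthogonal projection to $\YY$. The expression $\tr_V(i\,u^{-1}\nabla^\YY_tu)$, for curves $u(t)$ in $P$, defines a $1$-form on $P$. This form is non-zero on the fibers, since $\tr_V(i^2)=-2n$. It is $H$-invariant, since $H$ acts on $V$ by complex linear maps. We call its kernel the horizontal distribution.

For $\xi\in\h$, let $\xi^P$ be the vector field on $P$ with flow $\exp(t\xi)$. For $v\in V$, let $v^P(u)$ be the horizontal lift of $u(v)$. We obtain a linear map $\xi\mapsto\xi^P$ on the $H$-module
\[
    \fl=\h\oplus V
\]
which trivializes $TP$ and satisfies
\begin{equation}\label{eq:equiv}
    k_*\xi^P=(k\xi)^P\qquad(k\in H,\ \xi\in\fl).
\end{equation}

\begin{lemma}\label{lem:complete}
The vector fields $v^P$, $v\in V$, are complete.
\end{lemma}
\begin{proof}
Let $\gamma$ be the projection to $M$ of the integral curve of $v^P$ that starts at $u$. Its velocity is orthogonal to every Killing field $X^*$, $X\in\uni(p,q)$. So is its acceleration, because $h(\nabla_t\dot\gamma,X^*)=-h(\dot\gamma,\nabla_{\dot\gamma}X^*)=0$. Hence the initial acceleration is $u(\beta_u(v))$ for a quadratic map $\beta_u:V\to V$. By \eqref{eq:equiv} the map $u\mapsto\beta_u$ is $G$-equivariant, so it vanishes by Lemmas~\ref{lem:Borel}(2) and \ref{lem:invariants}(2). Thus $\gamma$ is a geodesic. Since $M$ is complete and $\pi$ is proper, the integral curve stays in a compact set for bounded time.
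\end{proof}

For $u\in P$ define $[\cdot,\cdot]_u:\wedge^2\fl\to\fl$ by
\[
    [\xi_1^P,\xi_2^P](u)=-\bigl([\xi_1,\xi_2]_u\bigr)^P(u),
\]
with the sign appropriate to left actions. Differentiating \eqref{eq:equiv}, we see that for $\xi_1\in\h$ the map $[\xi_1,\cdot]_u$ is the given action of $\xi_1$ on $\fl$. So only the bracket on $V$ is unknown. The maps $\mu:\wedge^2V\to\g$ and $\times:\wedge^2V\to V$ below are defined in the Appendix.

\begin{lemma}\label{lem:bracket}
There are real constants $b\neq0$, $r$ and $r'$ such that, for $v,w\in V$,
\begin{equation}\label{eq:bracket}
    [v,w]_u=b\bigl(\mu(v,w)+\im\langle v,w\rangle(rT+r'Z)\bigr)+f(u)\,v\times w.
\end{equation}
The last term is present only for $n=3$. In that case $f:P\to\C$ is a smooth $G\times\R$-invariant function with $f(\lambda\cdot u)=\lambda^3f(u)$ for $\lambda\in\U(1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:equiv} we have $[kv,kw]_{k\cdot u}=k[v,w]_u$ for $k\in H$. So by Lemma~\ref{lem:Borel}(2) each $[\cdot,\cdot]_u$ is a map of $\g$-modules. By Lemma~\ref{lem:invariants}, on $V$ it is a combination of the four maps that appear in \eqref{eq:bracket}, with coefficients that depend on $u$. The first three maps are $H$-equivariant, so their coefficients descend to $G$-invariant functions on $M$ and are constant. The properties of $f$ follow in the same way from $(\lambda v)\times(\lambda w)=\lambda^{-2}\,v\times w$.

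Let $b$ be the coefficient of $\mu$. The form $\pi^*\eta_X$ vanishes on $v^P$, $w^P$, $T^P$ and $Z^P$, so
\[
    h(A(X)u(v),u(w))=-\pi^*\eta_X([v^P,w^P])=bc\,B(X,\mu(v,w)).
\]
Since $A\neq0$, we get $b\neq0$.
\end{proof}

We will use the integration theorem of Palais \cite[Chapter~IV]{Palais}: an action of a finite dimensional Lie algebra by vector fields, in which a basis acts by complete fields, integrates to an action of the simply connected group $L$. If these fields form a frame of a connected manifold, then the orbits are open, and the manifold is $L/\Lambda$ with $\Lambda$ discrete. In both applications below $L$ is unimodular and the frame has constant volume for a finite measure, so $\Lambda$ is a lattice.

\begin{lemma}\label{lem:G2}
If $n=3$, then $f=0$.
\end{lemma}
\begin{proof}
The function $|f|$ descends to a $G$-invariant function on $M$, so it is constant. Suppose that it is not zero. Then a connected component $Q$ of a level set of $f$ is a covering of $M$ with at most three sheets. The map that sends $u$ to $v\mapsto df_u(v^P)$ is $G$-equivariant with values in $\Hom_\R(V,\C)$, so it vanishes by Lemma~\ref{lem:Borel}(2). Hence the fields $\xi^P$, for $\xi\in\fm=\g\oplus V\oplus\R Z$, are tangent to $Q$ and trivialize $TQ$. The bracket $[\cdot,\cdot]_u$ does not depend on $u\in Q$, so it makes $\fm$ a Lie algebra in which $Z$ is central.

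The only non-zero proper $\g$-submodules of $\fm/\R Z$ are $\g$ and $V$. Neither is an ideal, because $[\g,V]=V$ and $b\neq0$. So $\fm/\R Z$ is simple, non-compact and of dimension $14$, that is, it is $\g_{2(2)}$. By the theorems of Levi and Palais,
\[
    Q=(G'\times\R)/\Lambda,
\]
where $G'$ is the simply connected group of $\g_{2(2)}$, $\Lambda$ is a lattice, and $G$ acts through $G'$.

Let $\Gamma\subset G'$ and $\Delta\subset\R$ be the projections of $\Lambda$. It is classical that $\Gamma$ is a lattice (see \cite{Geng}), and here is the argument. Lemma~\ref{lem:Borel}(1), applied to $G'$ and to the family $(s,t)\Lambda\mapsto\Ad(s)\operatorname{Lie}(\overline\Gamma)$, shows that $\Gamma$ is discrete or dense. If it were dense, then the discrete group $[\Lambda,\Lambda]=[\Gamma,\Gamma]$ would be dense in $G'$. So $\Gamma$ is discrete, and $G'/\Gamma$ inherits a finite invariant measure from $Q$.

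By Kazhdan's theorem, a lattice in a connected simple Lie group with finite center and real rank at least $2$ has finite abelianization \cite[\S7.1]{ZBook}. This applies to $\Gamma$, so its abelian quotient $\Delta/(\Lambda\cap\R)$ is finite, and $\Delta$ is discrete. We obtain a continuous $G$-invariant surjection from $Q$ onto the $1$-manifold $\R/\Delta$. But the preimage in $Q$ of a dense orbit of $M$ is dense and consists of at most three orbits, so this map has finite image. This is a contradiction.
\end{proof}

Thus $[\cdot,\cdot]_u$ does not depend on $u$, and it makes $\fl$ a Lie algebra. We multiply all the fields $v^P$, $v\in V$, by $|b|^{-1/2}$, after which $b=-\sigma$ with $\sigma=\pm1$.

\begin{proposition}\label{prop:algebra}
There are $\kappa\in\R$ and an isomorphism of Lie algebras $\fl\simeq\fs\oplus\R Z$ that is the identity on $\g\oplus V\oplus\R Z$ and sends $T$ to $T_0-\kappa Z$. Here $V\subset\fs$ as in Lemma~\ref{lem:model}.
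\end{proposition}
\begin{proof}
For $v,w,z\in V$ we have $[[v,w],z]=-\sigma\bigl(\mu(v,w)z+r\im\langle v,w\rangle iz\bigr)$. For the standard basis $(e_j)$ of $\C^{p,q}$, the Jacobi identity for $e_1,ie_1,e_2$ reads
\[
    (\tfrac2n-r)\,ie_2+ie_2+ie_2=0.
\]
So $r=2(n+1)/n$. With $\kappa=r'/r$, the brackets of $\g\oplus V\oplus\R(T+\kappa Z)$ are exactly those of $\fs$ in Lemma~\ref{lem:model}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:diff}, \ref{thm:metric} and \ref{thm:action}: case $A=0$}
Let $\omega$ be the $\g$-valued $1$-form on $\wtM$ with kernel $T\OO^\perp$ and $\omega(X^*)=X$. It satisfies
\[
    d\omega(v,w)=[\omega(v),\omega(w)].
\]
For $v=X^*$ this is the derivative of $g^*\omega=\Ad(g)\omega$, and for $v,w\in T\OO^\perp$ it is the condition $A=0$. This is the Maurer--Cartan equation and $\wtM$ is simply connected. So $\omega$ is the pullback of the right-invariant Maurer--Cartan form by a map $\delta:\wtM\to G$. Since $\omega(X^*)=X$, we have $\delta(gx)=g\delta(x)$.

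Put $N_1=\delta^{-1}(e)$. Then $\varphi(g,y)=gy$ is a diffeomorphism $G\times N_1\to\wtM$, with inverse $x\mapsto(\delta(x),\delta(x)^{-1}x)$. In particular $N_1$ is simply connected. The factors are tangent to $T\OO$ and $T\OO^\perp$, and $G$ acts isometrically. So, by Lemma~\ref{lem:orbits}, $\varphi^*h$ is the product of the bi-invariant metric $cB$ and $h|_{N_1}$. The center commutes with $G$, and it preserves $N_1$ because $\omega(Z^*)=0$. This is case (1) of the three theorems, with $\overline h=h$.

\subsection{Proof of Theorems~\ref{thm:diff}, \ref{thm:metric} and \ref{thm:action}: case $A\neq0$}
By Lemma~\ref{lem:complete}, Proposition~\ref{prop:algebra} and Palais's theorem, $P=L/\Lambda$, where $\Lambda$ is a lattice in $L=\wtS\times\R$. The fibers of $\pi$ are the orbits of the closed connected subgroup
\[
    R=\exp(\R T)=\{(\exp(tT_0),-\kappa t):t\in\R\}.
\]
The projection $\Phi:L\to P\to M$ induces a map $R\backslash L\to M$. This is a covering: over a ball $U\subset M$ the bundle $P$ is $U\times S^1$, and each component of its preimage in $L$ is the product of $U$ with an $R$-orbit. Since $R\backslash L$ is simply connected, we obtain a diffeomorphism
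\[
    \varphi:R\backslash L\to\wtM.
\]
The group $G\times\R$ acts on $L$ by left translations that commute with $R$, and $\Phi$ is equivariant. So $\varphi$ is equivariant as well.

The differential of $\Phi$ maps the right-invariant distributions defined by $\g$, $V$ and $\R Z$ onto $T\OO$, $\YY$ and $\R Z^*$, and it maps the right-invariant field $T_0$ to $\kappa Z^*$. By Lemma~\ref{lem:orbits} and the definition of $P$, the tensor $\Phi^*h$ is right-invariant, and it restricts to non-zero multiples of $B$ on $\g$ and of $\re\langle\cdot,\cdot\rangle$ on $V$. By Lemma~\ref{lem:model}, we can choose non-zero constants in
\[
    \overline h=c_1h|_{T\OO}\oplus c_2h|_\YY\oplus c_3h|_{\R Z^*}
\]
so that $\Phi^*\overline h$ agrees with the Killing form of $\fs$ on $\g\oplus V$, and on all of $\fs$ if $\kappa\neq0$. The metric $\overline h$ on $M$ is $\wtU(p,q)$-invariant.

If $\kappa\neq0$, then $\wtS\times\{0\}$ meets each $R$-orbit once and transversally, so $R\backslash L=\wtS$. The metric $\varphi^*\overline h$ is the bi-invariant metric of the Killing form. The group $G$ acts by left translations, and $\exp(tZ)$ acts as the left translation by $\exp(tT_0/\kappa)$. This is case (2) of the three theorems.

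If $\kappa=0$, then $R=K\times\{0\}$ and $R\backslash L=K\backslash\wtS\times\R$, with the product action. The factors $\wtS$ and $\R$ are orthogonal for the right-invariant tensor $\Phi^*\overline h$, and $\g\oplus V$ is the Killing orthogonal of $T_0$. So $\varphi^*\overline h$ is the product of the quotient of the Killing metric and a constant metric on $\R$. This is case (3). \qed

\subsection{Proof of Theorems~\ref{thm:irred} and \ref{thm:pi1}}
In cases (1) and (3) the arguments above show that $\varphi^*h$ is already a product metric. So $T\OO$, respectively $\R Z^*$, is a parallel non-degenerate proper subbundle of $TM$. This proves Theorem~\ref{thm:irred}.

The deck transformations of $\wtM$ form a discrete group of isometries of the lift of $\overline h$, which is the first claim of Theorem~\ref{thm:pi1}. Now consider case (2), where $\kappa\neq0$. The homotopy sequence of the circle bundle gives $\pi_1(M)\simeq\Lambda/\langle z\rangle$, with $z=\exp(2\pi T)$. Lattices in connected Lie groups are finitely generated (see \cite{GS}), so the projection of $\Lambda$ to $\R$ is free abelian. The element $z$ projects to $-2\pi\kappa\neq0$, so there is a homomorphism $\psi:\Lambda\to\Z$ with $\psi(z)\neq0$. Then $\ker\psi$ maps isomorphically onto a finite index subgroup of $\pi_1(M)$. It is discrete in $L\simeq K\times\wtS$, which is closed in $C\times\wtS$. \qed

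\appendix
\section{Small modules over $\su(p,q)$}
We keep the notation $\g=\su(p,q)$ and $V=\C^{p,q}$, with $p,q\geq1$, $n\geq3$ and $(p,q)\neq(2,2)$. Note that $V_\C=\C^n\oplus(\C^n)^*$ as a module over $\g_\C=\sli(n,\C)$.

\begin{lemma}\label{lem:small}
Let $E$ be a non-trivial $\g$-module with an invariant non-degenerate symmetric form and a fixed vector $\zeta\neq0$. If $\dim E\leq2n+1$, then $E$ is the orthogonal sum of $\R\zeta$ and a copy of $V$.
\end{lemma}
\begin{proof}
The space $E$ is the orthogonal sum of its fixed vectors and $E'=\g E$, where $0<\dim E'\leq2n$. We must show that $E'\simeq V$. The weights of $E'_\C$ lie in $\Z^n/\Z(1,\dots,1)$. They are invariant under permutations and, by self-duality, under change of sign. If $0$ were a weight, then so would be a root, since $E'$ has no fixed vectors. Then all roots would be weights, and $\dim E'\geq n(n-1)+1>2n$. So $0$ is not a weight.

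If $\lambda$ is a weight with $\lambda_i-\lambda_j\geq2$, then $\lambda-e_i+e_j$ is a shorter weight. Hence $e_1+\dots+e_k$ is a weight for some $0<k<n$. Its permutations and their negatives give $2\binom nk$ weights if $n\neq2k$, and $\binom nk$ weights if $n=2k$. This number is at most $2n$ only if $k\in\{1,n-1\}$ or $(n,k)=(4,2)$. In the first case $E'_\C$ and $V_\C$ have the same character, so $E'\simeq V$.

In the second case $\dim E'=6$, because a further weight would bring at least four more dimensions. Then $\g\simeq\so(E')$, both being of dimension $15$. But $\g\simeq\su(3,1)$ has a maximal compact subalgebra of dimension $9$, while for $\so(j,6-j)$ this dimension is $15$, $10$, $7$ or $6$.
\end{proof}

Define $\mu:\wedge^2V\to\g$ and, for $n=3$, $\times:\wedge^2V\to V$ by
\[
    \mu(v,w)z=\langle z,w\rangle v-\langle z,v\rangle w-\tfrac{2i}n\im\langle v,w\rangle z,
    \qquad\langle z,v\times w\rangle=\det(v,w,z).
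\]
Exterior and symmetric powers of $V$ are taken over $\R$.

\begin{lemma}\label{lem:invariants}
We have $\Hom_\g(V,V)=\C$, and the following hold.
\begin{enumerate}
    \item The module maps $S^2V\to\R$, $\wedge^2V\to\R$ and $\wedge^2V\to\g$ are the real multiples of $\re\langle\cdot,\cdot\rangle$, $\im\langle\cdot,\cdot\rangle$ and $\mu$, respectively.
    \item Every module map $S^2V\to V$ is zero. The module maps $\wedge^2V\to V$ are zero if $n>3$, and are the complex multiples of $\times$ if $n=3$.
    \item The space $\Hom_\g(\g,\wedge^2(V\oplus\R))$ has dimension $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dimensions can be computed after complexification. They are read from $\wedge^2(V\oplus\R)=\wedge^2V\oplus V$ and the decompositions into irreducible modules
\begin{align*}
    S^2V_\C&=\sli(n,\C)\oplus\C\oplus S^2\C^n\oplus(S^2\C^n)^*,\\
    \wedge^2V_\C&=\sli(n,\C)\oplus\C\oplus\wedge^2\C^n\oplus(\wedge^2\C^n)^*.
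\end{align*}
Indeed, $\C^n\not\simeq(\C^n)^*$, and neither $S^2\C^n$ nor $\wedge^2\C^n$ is isomorphic to $\C$, $\sli(n,\C)$, $\C^n$ or $(\C^n)^*$, with the single exception $\wedge^2\C^3\simeq(\C^3)^*$.
\end{proof}

\begin{lemma}\label{lem:model}
Identify $v\in V$ with $\left(\begin{smallmatrix}0&v\\-\sigma v^\dagger&0\end{smallmatrix}\right)\in\fs$, where $v^\dagger=\overline v^{\,t}I_{p,q}$. Then $\fs=\g\oplus V\oplus\R T_0$, and for $X\in\g$ and $v,w\in V$ we have $[X,T_0]=0$, $[X,v]=Xv$, $[T_0,v]=iv$ and
\[
    [v,w]=-\sigma\Bigl(\mu(v,w)+\tfrac{2(n+1)}n\im\langle v,w\rangle T_0\Bigr).
\]
The three summands are orthogonal for the Killing form of $\fs$, which restricts to non-zero multiples of $B$ on $\g$ and of $\re\langle\cdot,\cdot\rangle$ on $V$. The subgroup $K\subset\wtS$ is closed and isomorphic to $\R$.
\end{lemma}
\begin{proof}
The claims on $\fs$ follow by multiplying matrices, since the Killing form is a multiple of the trace form. In the matrix group $S$ with Lie algebra $\fs$, the element $T_0$ generates a circle. The group $K$ is the identity component of its preimage in $\wtS$, so it is closed. The group $S$ retracts onto its block diagonal maximal compact subgroup. The determinant of the block that does not contain the last coordinate is a non-trivial character of the circle. So the circle has infinite order in $\pi_1(S)$, and $K\simeq\R$.
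\end{proof}

\end{document}
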